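\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{dfn}[lem]{Definition}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\cc}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\wt}{\widetilde}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\Sm}{\mathrm{Sm}/k}
\newcommand{\ZF}{\mathbb Z\mathrm F}
\newcommand{\LF}{\Lambda\mathrm F}
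\newcommand{\et}{\text{\rm\'et}}

\begin{document}

\title{Zeros of polynomial maps and the sphere spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garkusha showed that, away from the characteristic, classical spectra are
equivalent to modules over the ring spectrum of framed correspondences of an
algebraically closed field. A proof is given which does not use the comparison
of motivic and classical stable stems due to Levine and Wilson--{\O}stv{\ae}r.
That comparison is replaced by rigidity and Poincar\'e duality for one map
between two affine spaces. Stable motivic homotopy theory is needed only with
rational coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Voevodsky's framed correspondences over a field $k$ form a commutative symmetric
ring spectrum $\mathsf S_k$, introduced by Garkusha in~\cite{G}. The homotopy
category of its modules is denoted by $SH_k$. Let $k$ be algebraically closed of
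exponential characteristic $e$. The reconstruction
theorem~\cite[Theorem~4.15]{G} says that extension of scalars along the unit
$\cc S\to\mathsf S_k$ is a Quillen equivalence once $e$ is inverted, and that the
resulting equivalence
   $$SH[e^{-1}]\xrightarrow{\ \sim\ }SH_k[e^{-1}]$$
sends a spectrum to its symmetric framed motive.

The proof in~\cite{G} identifies $\pi_*(\mathsf S_k)$ with the weight zero motivic
stable stems by the work of Garkusha--Panin~\cite{GP}. It then quotes the theorem
that these are the classical stable stems, and the depth of the result lies in
that theorem. Levine~\cite{Lev} proved it in characteristic zero by means of the
slice tower of the motivic sphere, its Betti realization and the convergence
theorem of~\cite{Lev2}, which depends on the Bloch--Kato conjecture. Wilson and
{\O}stv{\ae}r~\cite{WO} reached positive characteristic through the motivic Adams
spectral sequence over the Witt vectors, and Zargar~\cite{Z} did so through
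\'etale realization. The work closest to ours is that of Druzhinin and
Sande~\cite{DS}. They avoid slices by developing a hypercomplete \'etale theory of
framed motives, with its own cancellation and reconstruction theorems, and
combining it with Bachmann's rigidity theorem for \'etale motivic
spectra~\cite{Bac}. They also record a suggestion of Panin~\cite[\S1.4]{DS} that
there should be a direct argument with framed correspondences in the manner of
Suslin--Voevodsky~\cite{SV}, but they do not pursue it.

In this paper we give such an argument. It computes the homology of $\mathsf S_k$
rather than its homotopy, and it rests on the fact that the variety
   $$\cc Z=\{(f,x)\mid f:\bb A^n\to\bb A^n\text{ is polynomial of degree}\leq d,\ f(x)=0\}$$
is an affine space. In Section~\ref{poly} we show that every mod $\ell$ homology
class of $\mathsf S_k$ is carried by families of isolated zeros of polynomial
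maps. In Section~\ref{finite} Poincar\'e duality identifies the \'etale cohomology
of the presheaf of these families with that of $\cc Z$, in a range growing with
$d$. Rigidity says that \'etale cohomology detects all homology classes. Hence
$\mathsf S_k$ has the mod $\ell$ homology of the sphere (Theorem~\ref{modl}), by
one argument for all characteristics. The reconstruction theorem is deduced in
Section~\ref{recovering} from the Hurewicz theorem; see Theorem~\ref{main}.

No result of~\cite{G} is used beyond the construction of the objects in the
statement. Apart from standard \'etale cohomology and homotopy theory, we quote
three theorems. One is rigidity for framed presheaves~\cite{AD}, whose proof is an
argument with relative curves. The other two are the theorem of Garkusha--Panin and
Morel's description of the rational motivic sphere. They serve only to show that
the higher homology of $\mathsf S_k$ is torsion, and we do not simplify that step.
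Both already underlie the original proof, the second through~\cite{Lev2}. Neither
contains the comparison with topology, since both hold over fields such as
$\bb C(t)$ for which the reconstruction theorem is false.

\subsubsection*{Notation.}
The following symbols are fixed for the whole paper.
\vspace{0.08in}

\begin{tabular}{l|l}
$k$, $e$, $\pt$ & an algebraically closed field, its exponential characteristic, $\spec k$\\
$\ell$, $\Lambda$ & a prime different from $e$, the field $\bb Z/\ell$\\
$\Sm$ & smooth separated $k$-schemes of finite type\\
$\Delta^q$ & $\spec k[t_0,\ldots,t_q]/(t_0+\cdots+t_q-1)$\\
$C_*\cc F$, $h_i(\cc F)$ & $\cc F(-\times\Delta^\bullet)$ and $H_i(\cc F(\Delta^\bullet))$, for an Abelian presheaf $\cc F$\\
$\cc S$ & the classical sphere spectrum
\end{tabular}

\section{Framed correspondences and polynomial maps}\label{poly}

We begin with the definitions from~\cite[Section~2]{GP}.

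\begin{dfn}
A {\it framed correspondence of level $n$\/} over $U\in\Sm$ is a triple
$c=(Z,W,\phi)$, taken up to refinement of $W$. Here the {\it support\/}
$Z\subset\bb A^n_U$ is a closed subset finite over $U$, $W\to\bb A^n_U$ is an
\'etale neighbourhood of $Z$, and $\phi:W\to\bb A^n$ has zero set $Z$.

For a pointed set $K$, let $\Fr_n(U,K)$ be the set of such $c$ together with a
locally constant {\it label\/} $Z\to K\setminus *$. It is pointed by the empty
correspondence. A pointed map $K\to K'$ acts on labels and deletes the components
whose label goes to $*$. The {\it suspension\/} $\Sigma:\Fr_n\to\Fr_{n+1}$ adds a
last coordinate $x_{n+1}$ and the last equation $\phi_{n+1}=x_{n+1}$. We put
$\Fr=\colim_n\Fr_n$.

Let $\ZF_n(U)$ be the free Abelian group on the correspondences with nonempty
connected support. An arbitrary correspondence is regarded as the sum of its
components, so that pullback makes $\ZF_n$ a presheaf. We put
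$\ZF=\colim_n\ZF_n$, $\LF_n=\ZF_n\otimes\Lambda$ and $\LF=\ZF\otimes\Lambda$.
\end{dfn}

Given $c$, let $I\subset\cc O_W$ be the ideal $(\phi_1,\ldots,\phi_n)$. We give
$Z$ the scheme structure $V(I)$ and write $Z'=V(I^2)$. An \'etale neighbourhood
induces isomorphisms of infinitesimal neighbourhoods, so $Z$ and $Z'$ are closed
subschemes of $\bb A^n_U$. The scheme $Z$ has finite fibres and is cut out by $n$
equations in a smooth $U$-scheme of relative dimension $n$. Hence $\phi$ is a
regular sequence along $Z$, and $Z$ is flat over $U$. Since
$I/I^2\cong\cc O_Z^n$, the scheme $Z'$ is flat over $U$ too.

The degree of $Z\to U$ defines a map $\deg$ from $\ZF$ to the constant sheaf
$\bb Z$. The {\it unit correspondence\/} $1=(\{0\},\bb A^n,\mathrm{id})$ over
$\pt$ has degree one.

An {\it $\bb A^1$-homotopy\/} between two maps of presheaves $\cc F\to\cc F'$ is a
map $\cc F\to\cc F'(-\times\bb A^1)$ restricting to them at $0$ and $1$. It gives
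a simplicial homotopy after evaluation on $U\times\Delta^\bullet$. The next lemma
is a familiar use of even permutations (cf.~\cite[Section~3]{AD}).

\begin{lem}\label{insert}
For $j\geq1$ let $s_j:\Fr\to\Fr$ insert a new coordinate in the $j$th place, and
insert this coordinate as the $j$th equation. Then $s_j$ induces the identity on
the homology presheaves of $C_*\LF$. For a pointed simplicial set $K$ it also
induces the identity on the homotopy groups of the diagonal of
$\Fr(\Delta^\bullet,K)$.
\end{lem}

\begin{proof}
Every class comes from some level $n\geq j$. The group $GL_{n+2}$ acts on
correspondences of level $n+2$ by composition with both $W\to\bb A^{n+2}_U$ and
$\phi$. On level $n$ we have $\Sigma s_j=\tau\Sigma^2$ for a permutation matrix
$\tau$. The transposition of the last two letters fixes the image of $\Sigma^2$
pointwise, so $\tau$ can be chosen even. Then $\tau$ is a product of elementary
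matrices, and there is $A(u)\in SL_{n+2}(k[u])$ with $A(0)=1$ and $A(1)=\tau$.
The map $c\mapsto A(u)\Sigma^2c$ is an $\bb A^1$-homotopy from $\Sigma^2$ to
$\Sigma s_j$. It respects labels, the base point and decompositions of the
support, which proves both claims.
\end{proof}

\begin{dfn}\label{G}
Fix $n\geq1$. For $d\geq1$ let $V_d$ be the affine space of $n$-tuples of
polynomials of degree $\leq d$ in $x=(x_1,\ldots,x_n)$. Each $f\in V_d(U)$ has a
zero scheme $Z_f\subset\bb A^n_U$. A {\it finite part\/} of $Z_f$ is an open and
closed subscheme which is finite over $U$. Define presheaves
$G_1\subset G_2\subset\cdots$ by
   $$G_d(U)=\bigoplus_{f\in V_d(U)}\{\text{locally constant functions }Z_f\to\Lambda
     \text{ whose support is finite over }U\},$$
and let $G$ be their union. The summand indexed by $f$ has a basis consisting of
the characteristic functions of the connected finite parts $Z$ of $Z_f$. Sending
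such a function to the correspondence
$(Z,\bb A^n_U\setminus(Z_f\setminus Z),f)$ defines a map of presheaves
$\theta:G\to\LF_n$.
\end{dfn}

Up to homotopy a framing matters only modulo $I^2$. This idea is taken from the
comparison of equational and normal framings in~\cite[Section~2]{EHKSY}, and it
gives the following statement.

\begin{prop}\label{onto}
The map $\theta_*:h_i(G)\to h_i(\LF_n)$ is surjective for all $i$.
\end{prop}

\begin{proof}
Say that $f\in\cc O(U)[x]^n$ {\it approximates\/} $c=(Z,W,\phi)$ if
$f|_{Z'}=\phi|_{Z'}$. This relation is preserved by pullback and by passage to a
component of $c$. Let $X_q$ be the set of correspondences of level $n$ over
$\Delta^q$, and let $\wt X_q$ be the set of pairs $(c,f)$ with $c\in X_q$ and $f$
an approximation of $c$.

{\it Step 1. The projection $\wt X\to X$ is a trivial Kan fibration.}
Let $c\in X_q$ be given together with compatible approximations of its faces. Put
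$R=\cc O(\Delta^q)$, $t=t_0\cdots t_q$ and $B=\cc O(Z')=R[x]/J$. Compatible
polynomial functions on the faces of $\Delta^q$ glue to an element of $R/t$, so
the given approximations glue to $f_\partial\in(R/t)[x]^n$. As $B$ is flat over
$R$, the map $B/t\to\prod_jB/t_j$ is injective. Therefore $f_\partial$ and
$\phi|_{Z'}$ have the same image in $(B/t)^n$. The map
   $$R[x]\longrightarrow R[x]/J\times_{R[x]/(J,t)}R[x]/t$$
is surjective, so they have a common lift $f\in R[x]^n$. The pair $(c,f)$ is the
required simplex. For $q=0$ we have $t=1$, and the argument shows that
$\wt X_0\to X_0$ is onto.

{\it Step 2. Linearization.}
Let $P(U)$ be the free $\Lambda$-module on the pairs $(c,f)$ over $U$ in which $c$
has nonempty connected support and $f$ approximates $c$. It is a presheaf in the
same way as $\LF_n$. We claim that forgetting $f$ gives a quasi-isomorphism
$P(\Delta^\bullet)\to\LF_n(\Delta^\bullet)$.

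Filter both complexes by the spans of the basis elements with $\deg c\leq r$.
These filtrations are exhaustive and vanish for $r=0$. For $r\geq1$ let
$X^r\subset X$ consist of the correspondences of degree $r$, and let
$D^r\subset X^r$ consist of those with disconnected support. Each component of a
support is finite and flat over $\Delta^q$, hence maps onto $\Delta^q$. So a
disconnected support stays disconnected under pullback, and $D^r$ is a simplicial
subset. The $r$th graded piece of $\LF_n(\Delta^\bullet)$ is the chain complex of
the pair $(X^r,D^r)$. The $r$th graded piece of $P(\Delta^\bullet)$ is the chain
complex of the preimage of this pair in $\wt X$. Trivial fibrations are stable
under base change, so the claim follows from Step~1.

{\it Step 3. The map $P\to\LF_n$ factors through $\theta$ up to $\bb A^1$-homotopy.}
Let $f$ approximate $c$. Locally on $W$ we have $f-\phi=A\phi$ for a matrix $A$
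with entries in $I$. On $W\times\bb A^1$ consider
   $$\phi_u=\phi+u(f-\phi)=(1+uA)\phi.$$
The matrix $1+uA$ is the identity along $Z\times\bb A^1$, so $Z\times\bb A^1$ is
open and closed in the zero set of $\phi_u$. Removing the other zeros from
$W\times\bb A^1$ gives a correspondence over $U\times\bb A^1$. This construction
commutes with pullback and with decompositions of the support. Hence it defines a
map $P\to\LF_n(-\times\bb A^1)$, which at $u=0$ forgets $f$.

At $u=1$ we see that $Z$ is open in the zero set of $f$ on $W$. As
$W\to\bb A^n_U$ is an open map, $Z$ is a finite part of $Z_f$. Sending $(c,f)$ to
the characteristic function of $Z\subset Z_f$ thus defines a map $P\to G$, and its
composite with $\theta$ is the value of the homotopy at $u=1$. Together with
Step~2 this proves the proposition.
\end{proof}

\section{Homology with finite coefficients}\label{finite}

For a presheaf $\cc F$ of $\Lambda$-modules on $\Sm$ we write
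   $$E^i(\cc F)=\Ext^i(\cc F_{\et},\Lambda),$$
where $\Ext$ is taken in \'etale sheaves of $\Lambda$-modules on $\Sm$. The same
notation is used for the hyper-Ext groups of a non-negative chain complex of
presheaves.

We need the following classical facts on \'etale cohomology.
\begin{itemize}
\item[$\diamond$] {\it Homotopy invariance\/}~\cite[XV, 2.2]{SGA4}:
$H^*(U,\Lambda)\cong H^*(U\times\bb A^1,\Lambda)$.
\item[$\diamond$] {\it Semi-purity\/}~\cite[VI.9.1]{Mil}: removing a closed subset
of codimension $\geq d$ from a smooth variety does not change $H^i(-,\Lambda)$ for
$i\leq 2d-2$.
\item[$\diamond$] {\it Base change and duality\/}~\cite[XVII, 5.2.6; XVIII, 3.1.4,
3.2.5]{SGA4}: for a separated map $g$ of varieties, $Rg_!$ commutes with base
change and has a right adjoint $g^!$. If $g$ is smooth of relative dimension $m$,
then $g^!\Lambda\cong\Lambda(m)[2m]$.
\end{itemize}
The next proposition is the main new step of the proof.

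\begin{prop}\label{key}
$E^0(G_d)\cong\Lambda$, and $E^i(G_d)=0$ for $0<i\leq 2d-2$.
\end{prop}

\begin{proof}
Write $V=V_d$ and $\cc Z=\{(f,x)\in V\times\bb A^n\mid f(x)=0\}$. Let
$Y\subset\cc Z$ be the open subset on which the projection to $V$ is quasi-finite,
that is, on which $x$ is an isolated zero of $f$. Let $g:Y\to V$ be the
projection. We shall show that
   \begin{equation}\label{chain}
    E^i(G_d)\cong\Ext^i_{V_{\et}}(g_!\Lambda,\Lambda)\cong H^i(Y,\Lambda),
   \end{equation}
where $V_{\et}$ is the small \'etale site, and then compute the last group.

For a sheaf $\cc G$ on $V_{\et}$, let $\cc G^\natural$ be the \'etale sheaf on
$\Sm$ associated with
   $$U\longmapsto\bigoplus_{f:U\to V}\Gamma(U,f^*\cc G).$$
The functor $\cc G\mapsto\cc G^\natural$ is exact because each $f^*$ is. A map
from $\cc G^\natural$ to a sheaf $\cc F$ is a compatible family of maps
$f^*\cc G\to\cc F|_{U_{\et}}$, and such a family amounts to its member for
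$f=\mathrm{id}_V$. Thus $(-)^\natural$ is left adjoint to restriction to
$V_{\et}$, which is also exact. It follows that
$\Ext^i(\cc G^\natural,\Lambda)\cong\Ext^i_{V_{\et}}(\cc G,\Lambda)$.

By base change, $\Gamma(U,f^*g_!\Lambda)$ consists of the locally constant
functions on $Y\times_VU$ whose support is proper, equivalently finite, over $U$.
Now $Y\times_VU$ is the quasi-finite locus of $Z_f\to U$, so these supports are
exactly the finite parts of $Z_f$. Hence $(g_!\Lambda)^\natural=(G_d)_{\et}$,
which gives the first isomorphism in~\eqref{chain}.

Let $V^0\subset V$ be the linear subspace given by $f(0)=0$. The map
$(f,x)\mapsto(f(x+\cdot),x)$ is an isomorphism $\cc Z\cong V^0\times\bb A^n$. So
$\cc Z$ is an affine space, and $Y$ and $V$ are smooth of the same dimension.
Duality for $Y\to\pt$ and $V\to\pt$ therefore gives $g^!\Lambda\cong\Lambda$.
Also $Rg_!\Lambda=g_!\Lambda$, because $g$ has finite fibres. The second
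isomorphism in~\eqref{chain} is now the adjunction between $Rg_!$ and $g^!$.

Finally, $\cc Z\setminus Y\cong C\times\bb A^n$, where $C\subset V^0$ is the
closed cone of those $f$ for which the origin is not an isolated zero. Consider
the tuples $(p(x_1),\ldots,p(x_n))$, where $p$ is a polynomial in one variable of
degree $\leq d$ with $p(0)=0$. They form a $d$-dimensional linear subspace of
$V^0$. It meets $C$ only in $0$, since for $p\neq0$ the tuple has finitely many
zeros. Every component of the cone $C$ contains $0$, so $C$ has codimension
$\geq d$. By semi-purity and homotopy invariance,
$H^i(Y,\Lambda)\cong H^i(\cc Z,\Lambda)\cong H^i(\pt,\Lambda)$ for $i\leq2d-2$.
\end{proof}

To pass from $E^*$ to $h_*$ we use the framed version of Suslin rigidity. A framed
correspondence from $U$ to $U'$ is a triple $(Z,W,\phi)$ over $U$ with a map
$W\to U'$. These can be composed. A {\it linear framed presheaf\/} is an Abelian
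presheaf on $\Sm$ on which they act contravariantly, additively with respect to
decompositions of the support. It is {\it stable\/} if each
$\sigma_U=\Sigma(\mathrm{id}_U)$ acts as the identity.

\begin{thm}[{Ananyevskiy--Druzhinin~\cite[Theorem~1.1]{AD}}]\label{rigid}
Let $\cc H$ be a homotopy invariant stable linear framed presheaf with
$\ell\cc H=0$. For every $U\in\Sm$ and every closed point $y\in U$, restriction to
$y$ is an isomorphism $\cc H(\spec\cc O^h_{U,y})\cong\cc H(\pt)$.
\end{thm}

The argument for the next lemma is that of Suslin and
Voevodsky~\cite[Theorem~4.5]{SV}.

\begin{lem}\label{detect}
There are homomorphisms
$\epsilon:E^i(\cc F)\to\Hom_\Lambda(h_i(\cc F),\Lambda)$, natural in the presheaf
$\cc F$, which are isomorphisms for $\cc F=\LF$. For $i=0$, $\epsilon$ evaluates a
map $\cc F\to\Lambda$ at $\pt$.
\end{lem}

\begin{proof}
Let $\Lambda\to\cc I^\bullet$ be a resolution by injective \'etale sheaves, so
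that $E^i(\cc F)=H^i\Hom(\cc F,\cc I^\bullet)$. Each $\cc I^j$ is an injective
presheaf. So is $\cc I^j(-\times\bb A^1)$, since it represents the exact functor
$\cc F\mapsto\Hom(\cc F\otimes\Lambda[\bb A^1],\cc I^j)$. By homotopy invariance,
$\cc I^\bullet\to\cc I^\bullet(-\times\bb A^1)$ is a quasi-isomorphism of
complexes of presheaves, hence a chain homotopy equivalence. Thus
$E^*(\cc F)\cong E^*(\cc F\otimes\Lambda[\bb A^1])$, and $\bb A^1$-homotopic maps
induce the same map on $E^*$.

Contracting $\Delta^q$ linearly to a vertex shows that $\cc F\to C_q\cc F$ is an
$\bb A^1$-homotopy equivalence. The first quadrant spectral sequence
$E^j(C_q\cc F)\Rightarrow E^{j+q}(C_*\cc F)$ then gives
$E^*(C_*\cc F)\cong E^*(\cc F)$. Regard $\cc F(\Delta^\bullet)$ as a complex of
constant presheaves, and let $\iota:\cc F(\Delta^\bullet)\to C_*\cc F$ be the
canonical map. We define $\epsilon$ as the composite
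   $$E^i(\cc F)\cong E^i(C_*\cc F)\xrightarrow{\ \iota^*\ }E^i(\cc F(\Delta^\bullet))
     =\Hom_\Lambda(h_i(\cc F),\Lambda).$$
The last equality holds because $\Lambda$ is a field and, $k$ being algebraically
closed, $\cc I^\bullet(\pt)$ is a resolution of $\Lambda$.

Now let $\cc F=\LF$. The homology presheaves of $C_*\LF$ are killed by $\ell$, and
they are homotopy invariant, as for any complex of the form $C_*\cc F$.
Composition of correspondences makes them linear framed presheaves. The
correspondence $\sigma_U$ acts as $s_1$, so they are stable by
Lemma~\ref{insert}. By Theorem~\ref{rigid}, $\iota$ is a quasi-isomorphism on the
henselizations at all closed points. These henselizations are strict, and closed
points are dense in every closed subset of a variety. Hence $\iota$ becomes a
quasi-isomorphism after \'etale sheafification, and $\iota^*$ is an isomorphism.
\end{proof}

\begin{thm}\label{modl}
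The degree gives $h_0(\LF)\cong\Lambda$, and $h_i(\LF)=0$ for $i>0$.
\end{thm}

\begin{proof}
Let $z\in h_i(\LF)$, and assume $\deg z=0$ if $i=0$. Since $\deg1=1$, it is enough
to show that every linear form $\lambda$ on $h_i(\LF)$ vanishes on $z$.

By Proposition~\ref{onto} there are $n\geq1$, $d>i$ and $w\in h_i(G_d)$ with
$z=\theta_*w$, where $\theta$ now denotes the composite $G_d\to\LF_n\to\LF$. By
Lemma~\ref{detect} we have $\lambda=\epsilon(v)$ for some $v\in E^i(\LF)$, and so
$\lambda(z)=\epsilon(\theta^*v)(w)$. If $i>0$, then $\theta^*v=0$ by
Proposition~\ref{key}. If $i=0$, the same proposition shows that $E^0(G_d)$ is
spanned by $\deg\circ\,\theta$, which is nonzero because it takes the value $1$ on
the zero of $f=(x_1,\ldots,x_n)$. In this case $\lambda(z)$ is a multiple of
$\deg z=0$.
\end{proof}

\section{Recovering classical spectra}\label{recovering}

For a pointed simplicial set $K$ let $\Phi(K)$ be the diagonal of
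$\Fr(\Delta^\bullet,K)$. Functoriality in the labels gives maps
$\Phi(K)\wedge S^1\to\Phi(K\wedge S^1)$. So a spectrum $N=(N_0,N_1,\ldots)$ gives
a spectrum $\Phi(N)=(\Phi(N_0),\Phi(N_1),\ldots)$. Labelling the unit
correspondence defines a natural map $\eta_N:N\to\Phi(N)$.

The following lemma is a form of~\cite[Theorem~1.2]{GNP}. We write $\wt{\bb Z}[K]$
for the reduced free simplicial Abelian group on $K$.

\begin{lem}\label{homology}
The spectrum $\Phi(\Sigma^\infty K)$ is connective, and its integral homology is
that of $\ZF(\Delta^\bullet)\otimes\wt{\bb Z}[K]$. On homology $\eta$ is induced
by $a\mapsto1\otimes a$.
\end{lem}

\begin{proof}
Put $K'=K\wedge S^m$ with $m\geq1$. Sending a correspondence with components $c_j$
and labels $a_j$ to $\sum c_j\otimes a_j$ defines a map
   $$\rho:\wt{\bb Z}[\Fr(\Delta^q,K')]\longrightarrow\ZF(\Delta^q)\otimes\wt{\bb Z}[K'],$$
natural in $[q]$ and $K'$. For fixed $q$, filter the simplicial set
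$\Fr(\Delta^q,K')$ by the number $r$ of components of the support. The $r$th
quotient is a wedge of copies of $(K')^{\wedge r}$, so for $r\geq2$ it has no
reduced homology below degree $2m$. On the first stage of the filtration $\rho$ is
an isomorphism. Thus $\rho$ is onto, and its kernel has no homology below degree
$2m$. The same then holds for the total complexes as $q$ varies, whence
   $$\wt H_j(\Phi(K\wedge S^m))\cong H_{j-m}(\ZF(\Delta^\bullet)\otimes\wt{\bb Z}[K]),\qquad j<2m.$$
These isomorphisms are compatible with the structure maps and with $\eta$. By the
stable Hurewicz theorem they show that $\Sigma^{-m}\Sigma^\infty\Phi(K\wedge S^m)$
is connective. It remains to note that $\Phi(\Sigma^\infty K)$ is the homotopy
colimit of these spectra.
\end{proof}

The spectrum $\Phi(\cc S)$ is the one denoted by $M_{fr}(\pt)(\pt)$ in~\cite{GP}.
Its rational homotopy is given by the two results below, in which $\mathbf 1$ is
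the motivic sphere spectrum. This is the only place where the proof uses $SH(k)$.

\begin{thm}\label{rational}
Over any infinite perfect field $k$ the following hold for all $i\geq0$.
\begin{enumerate}
\item {\rm(Garkusha--Panin~\cite[Theorem~11.1]{GP}, with~\cite[Theorem~A]{AGP})}
   $$\pi_i(\Phi(\cc S))\otimes\bb Q\cong\Hom_{SH(k)}(\mathbf 1[i],\mathbf 1)\otimes\bb Q.$$
\item {\rm(Morel; see~\cite[16.1.4, 16.2.13, 16.2.14]{CD})} If $-1$ is a sum of
squares in $k$, the group on the right is the motivic cohomology group
$H^{-i}(k,\bb Q(0))$. It is therefore $\bb Q$ for $i=0$ and zero for $i>0$.
\end{enumerate}
\end{thm}

We call a map of spectra a {\it $\pi_*[e^{-1}]$-isomorphism\/} if it induces
isomorphisms on the groups $\colim_r\pi_{i+r}(N_r)\otimes\bb Z[e^{-1}]$.

\begin{prop}\label{eta}
The map $\eta_N:N\to\Phi(N)$ is a $\pi_*[e^{-1}]$-isomorphism for every
spectrum~$N$.
\end{prop}

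\begin{proof}
The unit and the degree split the simplicial Abelian group $\ZF(\Delta^\bullet)$
as $\bb Z\oplus Q$, with $Q$ degreewise free. By Lemma~\ref{homology} and
Theorem~\ref{rational}, $Q\otimes\bb Q$ is acyclic, so $H_*(Q)$ is torsion. By
Theorem~\ref{modl}, $Q/\ell$ is acyclic, so $\ell$ acts bijectively on $H_*(Q)$
for every prime $\ell\neq e$. Hence $Q[e^{-1}]$ is acyclic.

By Lemma~\ref{homology}, $\eta_{\Sigma^\infty K}$ is therefore a map of connective
spectra inducing an isomorphism on homology with coefficients in $\bb Z[e^{-1}]$.
The Hurewicz theorem shows that it is a $\pi_*[e^{-1}]$-isomorphism.

We pass to a general $N$ as in~\cite{G}. Write $N$ as the colimit of the spectra
   $$N^{(r)}=(N_0,\ldots,N_r,N_r\wedge S^1,N_r\wedge S^2,\ldots).$$
In each level this sequence is eventually constant, so $\eta_N$ is the colimit of
the maps $\eta_{N^{(r)}}$. From level $r$ on, $\eta_{N^{(r)}}$ is a shift of
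$\eta_{\Sigma^\infty N_r}$. As stable homotopy groups commute with sequential
colimits, the proposition follows.
\end{proof}

We now describe the objects of~\cite[Section~4]{G}. There they are written in
terms of maps of Nisnevich sheaves. Voevodsky's lemma~\cite[Section~3]{GP}
translates this into our notation:
$\Hom(U_+\wedge\bb P^{\wedge n},T^n\wedge K)=\Fr_n(U,K)$, where
$T=\bb A^1/(\bb A^1-\{0\})$.

\begin{dfn}\label{objects}
(1) The symmetric ring spectrum $\mathsf S_k$ has $r$th space the diagonal of
$\Fr_r(\Delta^\bullet,S^r)$. The group $\Sigma_r$ permutes coordinates, equations
and the factors of $S^r$. Multiplication is the external product of
correspondences, and the unit $\cc S\to\mathsf S_k$ labels the unit
correspondence. We have the adjoint pair
   $$L:Sp^\Sigma_{S^1}\rightleftarrows\Mod\mathsf S_k:\mathsf U,$$
where $L=-\wedge\mathsf S_k$ and $\mathsf U$ is the forgetful functor. Weak
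equivalences and fibrations of modules are the stable ones of the underlying
symmetric spectra. The homotopy category of $\Mod\mathsf S_k$ is $SH_k$.

(2) The {\it symmetric framed motive\/} of a symmetric spectrum $N$ is the
$\mathsf S_k$-module $M^\Sigma_{fr}(N)$ whose $r$th space is
   $$\Hom(\bb P^{\wedge r},C_*\Fr(T^r\otimes N_r))
     =\colim_m\Fr_{r+m}(\Delta^\bullet,N_r)=\Phi(N_r).$$
The group $\Sigma_r$ acts on $N_r$ and on the first $r$ coordinates and equations.
The space $(\mathsf S_k)_p$ acts by the external product. Its $p$ coordinates and
equations are placed directly after the first $r$, and labels are combined by
$N_r\wedge S^p\to N_{r+p}$. In particular, the $r$th structure map of
$M^\Sigma_{fr}(N)$ is that of $\Phi(N)$ followed by $s_{r+1}$. The unit
correspondence is fixed by permutations and insertions, so the components of
$\eta_N$ also form a natural map of symmetric spectra
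$\nu_N:N\to\mathsf UM^\Sigma_{fr}(N)$.
\end{dfn}

An {\it $e^{-1}$-stable equivalence\/} is a map of symmetric spectra, or of
$\mathsf S_k$-modules, which becomes an isomorphism in $SH[e^{-1}]$. Every
$\pi_*[e^{-1}]$-isomorphism of symmetric spectra is one. Indeed, smashing with the
telescope of the degree $e$ self-map of the circle turns it into a
$\pi_*$-isomorphism, and these are stable
equivalences~\cite[Theorem~3.1.11]{HSS}.

As in~\cite{G}, the Quillen equivalence below is understood with $e$ inverted.
That is, both model categories keep their cofibrations and take the
$e^{-1}$-stable equivalences as weak equivalences. In characteristic zero this
changes nothing.

\begin{thm}[{\cite[Theorem~4.15]{G}}]\label{main}
Let $k$ be an algebraically closed field of exponential characteristic $e$. With
$e$ inverted, $(L,\mathsf U)$ is a Quillen equivalence. Hence it gives an
equivalence of compactly generated triangulated categories
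   $$L:SH[e^{-1}]\rightleftarrows SH_k[e^{-1}]:\mathsf U.$$
The functor $M^\Sigma_{fr}$ preserves $e^{-1}$-stable equivalences, and the induced
functor $SH[e^{-1}]\to SH_k[e^{-1}]$ is isomorphic to $L$.
\end{thm}

\begin{proof}
The maps $\Fr_r\to\Fr$ define a map of ordinary spectra
$\mathsf S_k\to\Phi(\cc S)$ whose composite with the unit is $\eta_{\cc S}$. It is
a $\pi_*$-isomorphism, because by cofinality the $i$th stable homotopy group of
either side is $\colim_{n,r}\pi_{i+r}\Fr_n(\Delta^\bullet,S^r)$. By
Proposition~\ref{eta} the unit $\cc S\to\mathsf S_k$ is an $e^{-1}$-stable
equivalence. Hence so is
   $$N\longrightarrow N\wedge\mathsf S_k=\mathsf ULN$$
for every cofibrant $N$. Since $\mathsf U$ preserves and reflects weak
equivalences, $(L,\mathsf U)$ is a Quillen
equivalence~\cite[Corollary~1.3.16]{Hov}. The two homotopy categories are
compactly generated by $\cc S$ and $\mathsf S_k$.

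The spectra $M^\Sigma_{fr}(N)$ and $\Phi(N)$ have the same spaces. By
Lemma~\ref{insert} their structure maps induce the same maps on homotopy groups.
So they have the same stable homotopy groups, and $\nu_N$ and $\eta_N$ induce the
same homomorphism. By Proposition~\ref{eta}, $\nu_N$ is an $e^{-1}$-stable
equivalence for every $N$. It follows that $M^\Sigma_{fr}$ preserves
$e^{-1}$-stable equivalences.

Finally, let $\mu_N:LN\to M^\Sigma_{fr}(N)$ be the map of modules adjoint to
$\nu_N$. The composite of $N\to\mathsf ULN$ with $\mathsf U\mu_N$ is $\nu_N$.
Therefore $\mu_N$ is an $e^{-1}$-stable equivalence for cofibrant $N$, and $\mu$
is the required isomorphism of functors.
\end{proof}

\begin{rem}
Garkusha and Panin prove Theorem~\ref{rational}(1) with $\bb Z[e^{-1}]$ in place
of $\bb Q$. Combined with Proposition~\ref{eta}, this gives
   $$\pi_i(\cc S)[e^{-1}]\cong\Hom_{SH(k)}(\mathbf 1[i],\mathbf 1)[e^{-1}].$$
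So the comparison of stable stems from~\cite{Lev,WO}, on which the original proof
is built, is here a consequence.
\end{rem}

\end{document}
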